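\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Nb}{\mathbb N}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\NN}{\mathcal N}
\newcommand{\XX}{\mathcal X}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\CC}{\mathcal C}
\newcommand{\e}{\varepsilon}
\newcommand{\Hm}{H^{1,p}_\mu}
\newcommand{\Id}{{\rm Id}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

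\begin{document}

\title{Relaxation of nonconvex energies with respect to a measure:\\
validity and failure of the membrane formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the relaxation of vectorial integrals with $p$-growth taken with respect to a finite measure $\mu$ on $\Rb^n$. The theory of membranes suggests that the relaxed density is obtained by minimizing over the normal derivatives and then taking the quasiconvex envelope along the tangent space to $\mu$. We prove this formula for every measure in the plane, for every measure carried by a set of $\sigma$-finite area, and for every measure for which the gradient is closable. No doubling or Poincar\'e condition is assumed. We also show that the formula is false in general: for $n\ge3$ there is a bounded weight, positive almost everywhere in the unit cube, whose tangent spaces are hyperplanes and for which every energy relaxes to a convex one. Thus tangential quasiconvexity characterizes lower semicontinuity for all measures on $\Rb^n$ if and only if $n\le2$.

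\medskip
\begin{center}{\bf R\'esum\'e}\end{center}

Nous \'etudions la relaxation d'int\'egrales vectorielles non convexes par rapport \`a une mesure. La formule de quasiconvexification tangentielle est \'etablie pour toute mesure du plan, pour toute mesure port\'ee par un ensemble d'aire $\sigma$-finie, et d\`es que le gradient est fermable. En dimension $n\ge3$, nous construisons un poids pour lequel elle est fausse, toute \'energie relax\'ee \'etant alors convexe.
\end{abstract}

\section{Introduction}

\noindent Many elastic structures are assembled from parts of different dimensions, such as strings, membranes and solid bodies, and the thickness of each part may vary or vanish. A convenient way to describe them all at once is to encode the structure in a measure $\mu$, and to integrate the three-dimensional stored energy against $\mu$. The resulting functional is in general not lower semicontinuous, and the effective energy of the structure is its relaxation. One would like to compute this relaxation from the stored energy and from the tangent spaces of the structure.

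The effective energy of a string was obtained in \cite{ABP} and that of a membrane by Le Dret and Raoult \cite{LR}. In both cases one first minimizes the density over the normal derivatives, and then takes the quasiconvex envelope in the tangential variables. Bouchitt\'e, Buttazzo and Seppecher \cite{BBS} attached a tangent space $T_\mu$ and a Sobolev space $\Hm$ to an arbitrary measure, and computed the relaxation of convex energies. Nonconvex energies were treated by Mandallena for smooth submanifolds in \cite{M1}, and the existence of an integral representation for more general measures was studied in \cite{M2}. The results of \cite{AHM1,AHM2} apply to metric measure spaces under structural assumptions, such as doubling and a Poincar\'e inequality. They express the relaxed density through minimum problems for $\mu$ on small balls. Fragal\`a \cite{F} proved that quasiconvexity along the tangent bundle is necessary for lower semicontinuity whatever the measure, and that it is sufficient for a suitable class of rectifiable measures. To our knowledge its sufficiency for a general measure, and the validity of the corresponding relaxation formula, have remained undecided, even for weights in the plane.

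In this paper we answer both questions. The answer is positive when the tangent space has dimension $0$, $1$ or $n$, and more generally when $\mu$ lives on a set whose dimension, in the sense of $(H_2)$ below, is that of its tangent space. For every other value of the tangent dimension the answer is negative in general, and quasiconvexity may have to be replaced by convexity.

Let $1<p<+\infty$, let $\mu$ be a finite nonnegative Borel measure on $\Rb^n$, and let $W:\Rb^n\times\Rb^{m\times n}\to[0,+\infty)$ be a Carath\'eodory function. For $u\in L^p_\mu(\Rb^n;\Rb^m)$ the relaxed energy is
$$J(u):=\inf\left\{\liminf_{j\to+\infty}\int W(x,\nabla u_j)\,d\mu:\ u_j\in C_c^\infty(\Rb^n;\Rb^m),\ u_j\to u\text{ in }L^p_\mu\right\}.$$
The tangent space $T_\mu(x)$, the space $\Hm$ and the tangential gradient $\nabla_\mu$ are recalled in section 2. We denote by $P(x)$ the orthogonal projection onto $T_\mu(x)$ and set
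$$\Sigma_k:=\{x:\dim T_\mu(x)=k\},\qquad W_\mu(x,\xi):=\inf\{W(x,\eta):\ \eta P(x)=\xi P(x)\}.$$
The symbols $\QQ$ and $\CC$ stand for the quasiconvex and the convex envelope in the variable $\xi$. Our first result is the following.

\begin{Theorem}\label{relax}
Assume that
\begin{itemize}
\item[$(H_1)$] for some $0<\beta'\le\beta<+\infty$, we have $\beta'|\xi|^p\le W(x,\xi)\le\beta(1+|\xi|^p)$ for all $(x,\xi)$;
\item[$(H_2)$] for each integer $k$ with $2\le k\le n-1$, the measure $\mu\res\Sigma_k$ is concentrated on a Borel set of $\sigma$-finite $\HH^k$ measure.
\end{itemize}
Then
\begin{equation}\label{formula}
J(u)=\begin{cases}\displaystyle\int\QQ W_\mu(x,\nabla_\mu u)\,d\mu&\text{if }u\in\Hm(\Rb^n;\Rb^m),\\[2mm]
+\infty&\text{otherwise.}\end{cases}
\end{equation}
\end{Theorem}

\begin{Remark}{\rm
Condition $(H_2)$ is automatically satisfied in each of the following cases:
\begin{enumerate}
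\item[(i)] $n\le2$, and $\mu$ is arbitrary;
\item[(ii)] $\mu$ is concentrated on a set of $\sigma$-finite $\HH^2$ measure, for instance on any countable union of Lipschitz curves and surfaces, with any density;
\item[(iii)] the gradient is closable in $L^p_\mu$, that is, $T_\mu=\Rb^n$ $\mu$-a.e.
\end{enumerate}
We do not claim that $(H_2)$ is necessary for an individual measure.
}\end{Remark}

To state the corresponding semicontinuity result, we call {\it tangential integrand} a Carath\'eodory function $f$ such that $0\le f(x,\xi)\le C(1+|\xi|^p)$ and $f(x,\xi)=f(x,\xi P(x))$. We set $I_f(u):=\int f(x,\nabla_\mu u)\,d\mu$, and consider the property
\begin{itemize}
\item[$(SC)$] $I_f(u)\le\liminf_jI_f(u_j)$ whenever $\{u_j\}$ is bounded in $\Hm$ and $u_j\to u$ in $L^p_\mu$.
\end{itemize}

\begin{Theorem}\label{lsc}
Let $f$ be a tangential integrand. If $(SC)$ holds, then $f(x,\cdot)$ is quasiconvex for $\mu$-a.e.\ $x$. Conversely, if $\mu$ satisfies $(H_2)$ and $f(x,\cdot)$ is quasiconvex for $\mu$-a.e.\ $x$, then $I_f$ is sequentially weakly lower semicontinuous in $\Hm$, and in particular $(SC)$ holds.
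\end{Theorem}

The first assertion is essentially that of \cite{F}; it will come out of the proof of the upper bound. The next theorem shows that $(H_2)$ cannot be removed from the second one.

\begin{Theorem}\label{counter}
Let $n\ge3$, $\Omega:=(0,1)^n$ and $0<\delta<1/(2n)$. There exist continuous vector fields $X_1,\dots,X_{n-1}$ with $\|X_i-e_i\|_\infty\le\delta$, and a Borel function $w:\Omega\to[0,1]$, positive a.e.\ and equal to $1$ outside a set of measure at most $\delta$, with the following properties. For $\mu:=w\LL^n\res\Omega$, every $m\ge1$ and every $p\in(1,+\infty)$,
\begin{enumerate}
\item[(i)] $T_\mu(x)={\rm span}\{X_1(x),\dots,X_{n-1}(x)\}$ for $\mu$-a.e.\ $x$;
\item[(ii)] $J(u)=\int\CC W_\mu(x,\nabla_\mu u)\,d\mu$ for every $W$ satisfying $(H_1)$ and every $u\in\Hm$;
\item[(iii)] a tangential integrand $f$ satisfies $(SC)$ if and only if $f(x,\cdot)$ is convex for $\mu$-a.e.\ $x$.
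\end{enumerate}
Instead of being positive a.e., $w$ can be taken to be a characteristic function.
\end{Theorem}

The perturbations responsible for (ii) and (iii) tend to zero uniformly, so that the phenomenon is not caused by a lack of compactness of $\Hm$ in $L^p_\mu$. Together, the three theorems give the following classification.

\begin{Corollary}\label{class}
Let $m\ge2$ and $0\le k\le n$. Formula \eqref{formula} holds for all $W$ satisfying $(H_1)$ and all finite measures on $\Rb^n$ with $\dim T_\mu=k$ a.e.\ if and only if $k\in\{0,1,n\}$. It holds for all such $W$ and all finite measures on $\Rb^n$ if and only if $n\le2$. The same statements are true for the implication ``$f$ is quasiconvex $\Rightarrow(SC)$''.
\end{Corollary}

The lower bound in Theorem \ref{relax} rests on a structure result, Theorem \ref{restriction}: outside a set of small measure, which does not depend on the function, every element of $\Hm$ is a classical Sobolev function on a $k$-dimensional graph. To prove it we project the vector fields which define $T_\mu$ onto a plane. Near most points the projected fields are close to the coordinate fields at all small scales. A form of Allard's constancy lemma \cite{All} then replaces the missing Poincar\'e inequality on the cubes of a Whitney decomposition. We also use the theorem of De Philippis and Rindler \cite{DR}. Its combination with the Besicovitch--Federer theorem in Lemma \ref{rect} follows an argument of Bate \cite{Ba}, and quantitative estimates related to Lemma \ref{constancy} can be found in \cite{BW}.

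For Theorem \ref{counter} we cut the cube into stacks of thin plates, each of which carries an affine map. Neighboring stacks are joined by narrow ribbons which pass around one another, so that each plate is attached to a plate carrying matching values. The plates are thus connected in $n-1$ directions, but the connections in two different directions need not commute, and the compatibility conditions behind quasiconvexity are lost. The construction is repeated at a sequence of scales. Permuting rectangles by volume preserving flows, at successively finer scales, is a device borrowed from Anosov and Katok \cite{AK}. Surfaces with many sheets have been used for a related purpose by Burago and Ivanov \cite{BI}.

The paper is organized as follows. Section 2 contains the notation and the known results that we use. In section 3 we study the energy densities, and in section 4 the space $\Hm$. The lower bound is proved in section 5 and the upper bound in section 6. The counterexample is constructed in the last section.

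\section{Notations and Preliminaries}

\noindent The Lebesgue measure of $A\subset\Rb^k$ is written $\LL^k(A)$ or $|A|$, the Hausdorff measure is $\HH^k$, and $\pi_\#$ denotes the push-forward by a map $\pi$. Matrices carry the Euclidean norm, and $p':=p/(p-1)$. A Carath\'eodory function is Borel in $x$ and continuous in $\xi$.

We recall the construction of \cite{BBS} (see also \cite{LPR}). Let $\GG$ be the closure of $\{(u,\nabla u):u\in C^\infty_c(\Rb^n)\}$ in $L^p_\mu(\Rb^n)\times L^p_\mu(\Rb^n;\Rb^n)$. Since $\mu$ is finite, $\GG$ contains $(u,\nabla u)$ for every bounded $C^1$ function with bounded gradient. The closed subspace $\NN:=\{G:(0,G)\in\GG\}$ is stable under multiplication by test functions, hence by bounded Borel functions. Therefore there is a Borel field of linear subspaces $T_\mu(x)$, unique up to null sets, such that
$$\NN=\{G\in L^p_\mu:\ G(x)\perp T_\mu(x)\text{ for $\mu$-a.e.\ }x\}.$$
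This field may depend on $p$, and it may be a proper subspace of $\Rb^n$ even if $\mu\ll\LL^n$ (see \cite{ABM}). We say that $u\in\Hm$ if $(u,G)\in\GG$ for some $G$, and we set $\nabla_\mu u:=GP$, gradients being row vectors. Then
\begin{equation}\label{graph}
(u,G)\in\GG\quad\Longleftrightarrow\quad u\in\Hm\ \text{ and }\ GP=\nabla_\mu u.
\end{equation}
With the norm $\|u\|_{L^p_\mu}+\|\nabla_\mu u\|_{L^p_\mu}$, the space $\Hm$ is reflexive. These definitions are applied componentwise to vector valued maps, with the same notation.

Let $\XX$ be the space of those $z\in L^{p'}_\mu(\Rb^n;\Rb^n)$ for which $\dv(z\mu)=d\,\mu$ in the sense of distributions, for some $d\in L^{p'}_\mu$. These pairs $(d,z)$ form the annihilator of $\GG$. Hence $\NN$ is the annihilator of $\XX$, and by the Hahn--Banach theorem
\begin{equation}\label{dense}
\XX\text{ is dense in }\{z\in L^{p'}_\mu:\ z(x)\in T_\mu(x)\text{ for $\mu$-a.e.\ }x\}.
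\end{equation}
We also note that, for $g\in C^1(\Rb^n)$,
\begin{equation}\label{normal}
\nabla g(x)\perp T_\mu(x)\quad\text{for $\mu$-a.e.\ }x\in\{g=0\}.
\end{equation}
Indeed, let $\zeta\in C_c^\infty(\Rb^n)$, and let $\gamma\in C_c^\infty(\Rb)$ satisfy $\gamma'(0)=1$. The functions $\zeta\gamma(jg)/j$ tend to zero uniformly, while their gradients converge boundedly to $\zeta 1_{\{g=0\}}\nabla g$.

We shall use the following three theorems.

\smallskip\noindent{\it De Philippis--Rindler} \cite[Corollary 1.12]{DR}. Let $S_1,\dots,S_k$ be finite $\Rb^k$-valued measures on $\Rb^k$ whose divergences are finite measures. If a Radon measure $\sigma$ satisfies $\sigma\ll|S_i|$ for all $i$, and the vectors $dS_i/d|S_i|$ span $\Rb^k$ at $\sigma$-a.e.\ point, then $\sigma\ll\LL^k$.

\smallskip\noindent{\it Besicovitch--Federer} \cite[Theorem 18.1]{Mat}. If $Z\subset\Rb^n$ is a purely $k$-unrectifiable Borel set with $\HH^k(Z)<+\infty$, then almost every orthogonal projection of $Z$ onto a $k$-plane is $\LL^k$-negligible.

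\smallskip\noindent{\it Acerbi--Fusco} \cite[Theorem II.4]{AF}. If $U\subset\Rb^k$ is a ball and $f$ is a Carath\'eodory function, quasiconvex in $\xi$, with $0\le f\le C(1+|\xi|^p)$, then $v\mapsto\int_Uf(y,\nabla v)\,dy$ is sequentially weakly lower semicontinuous in $W^{1,p}(U;\Rb^m)$.

\smallskip
Finally we recall the Whitney decomposition \cite[Chapter VI, \S1]{St}. The complement of a nonempty compact set $F\subset\Rb^k$ is the union of closed cubes $Q$, with side $\ell(Q)$ and disjoint interiors, such that $\diam Q\le\dist(Q,F)\le4\diam Q$. The sides of two touching cubes differ by a factor at most $4$. The open concentric cubes $Q^*$ of side $\frac98\ell(Q)$ have bounded overlap, and $Q^*$ meets only the cubes touching $Q$. There is a partition of unity $\varphi_Q\in C_c^\infty(Q^*)$ on $\Rb^k\setminus F$ with $|\nabla\varphi_Q|\le C/\ell(Q)$.

\section{Properties of the energy densities}

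\noindent For a continuous function $f:\Rb^{m\times n}\to[0,+\infty)$ one has (see \cite[Chapters 2, 5 and 6]{D})
\begin{align}
\QQ f(\xi)&=\inf\left\{\int_{(0,1)^n}f(\xi+\nabla\varphi)\,dy:\ \varphi\in C^\infty(\Rb^n;\Rb^m)\text{ is $\Zb^n$-periodic}\right\},\label{Qf}\\
\CC f(\xi)&=\inf\left\{\frac1N\sum_{a=1}^Nf(\xi+\xi_a):\ N\ge1,\ \sum_{a=1}^N\xi_a=0\right\}.\label{Cf}
\end{align}
By continuity, it is enough to take $\varphi$ in a fixed countable $C^1$-dense family in \eqref{Qf}, and matrices $\xi_a$ with rational entries in \eqref{Cf}. Finite quasiconvex functions are rank-one convex and continuous.

\begin{Proposition}\label{densities}
Let $W$ satisfy $(H_1)$ and let $f$ be a tangential integrand.
\begin{enumerate}
\item[(i)] $W_\mu$, $\QQ f$ and $\CC f$ are tangential integrands.
\item[(ii)] For $G\in L^p_\mu(\Rb^n;\Rb^{m\times n})$ and $\e>0$ there is $G'\in L^p_\mu$ such that $G'P=GP$ and $W(x,G')\le W_\mu(x,G)+\e$.
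\item[(iii)] If $x\in\Sigma_0\cup\Sigma_1$ and $f(x,\cdot)$ is quasiconvex, then $f(x,\cdot)$ is convex.
\end{enumerate}
\end{Proposition}

\begin{proof}
We have $W_\mu(x,\xi)=\inf_\eta W(x,\xi P+\eta(\Id-P))$. Taking $\eta$ rational gives measurability in $x$. By $(H_1)$, when $\xi$ stays in a bounded set the infimum can be restricted to a bounded set of matrices $\eta$, which gives continuity in $\xi$. The assertions about $\QQ f$ and $\CC f$ follow from the countable versions of \eqref{Qf} and \eqref{Cf}.

For (ii), enumerate the rational matrices, and choose at each point the first $\eta$ which realizes the infimum up to $\e$. The resulting $G'$ is in $L^p_\mu$ by $(H_1)$. For (iii), note that $f(x,\xi+t\eta)=f(x,\xi+t\eta P(x))$ and that $\eta P(x)$ has rank at most one.
\end{proof}

\begin{Proposition}\label{compose}
If $g:\Rb^{m\times l}\to[0,+\infty)$ is quasiconvex and $B\in\Rb^{k\times l}$, then $A\mapsto g(AB)$ is quasiconvex on $\Rb^{m\times k}$.
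\end{Proposition}

\begin{proof}
Let $\varphi$ be smooth and $\Zb^k$-periodic, and let $y\in\Rb^k$. We cut off the map $z\mapsto\varphi(y+Bz)$ in a layer of unit width along the boundary of $(0,R)^l$. The quasiconvexity of $g$ gives
$$g(AB)\le R^{-l}\int_{(0,R)^l}g\big((A+\nabla\varphi(y+Bz))B\big)\,dz+\frac CR,$$
with $C$ independent of $y$ and $R$. Integrate over $y\in(0,1)^k$ and let $R\to+\infty$.
\end{proof}

We will need one nonconvex example. Let $m\ge2$ and let $A_0\in\Rb^{m\times2}$ have rank two. By a theorem of Zhang \cite{Z}, the quasiconvex function
\begin{equation}\label{zhang}
g_0:=\QQ\dist(\cdot,\{A_0,-A_0\})
\end{equation}
vanishes only at $\pm A_0$. In particular $g_0(0)>0$ and $g_0$ is not convex. By \eqref{Qf}, it is $1$-Lipschitz.

\section{Properties of the Sobolev space}

\subsection{The geometry of the measure}

\begin{Lemma}\label{ac}
Let $\pi:\Rb^n\to\Rb^k$ be linear, and let $E$ be a Borel set such that $\pi T_\mu(x)=\Rb^k$ for $\mu$-a.e.\ $x\in E$. Then $\pi_\#(\mu\res E)\ll\LL^k$.
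\end{Lemma}

\begin{proof}
Choose Borel fields $\tau_i(x)\in T_\mu(x)$, vanishing outside $E$, with $\pi\tau_i=e_i$ a.e.\ in $E$. After a countable decomposition of $E$, we may assume that they are bounded. Set $\sigma:=\pi_\#(\mu\res E)$ and fix $\eta>0$. By \eqref{dense} there are $z_i\in\XX$ such that
$$S_i:=\pi_\#(\pi z_i\,\mu)=e_i\sigma+R_i,\qquad\sum_{i=1}^k|R_i|(\Rb^k)<\eta.$$
The divergence of $S_i$ is the finite measure $\pi_\#\dv(z_i\mu)$. Let $r_i:=dR_i/d\sigma$, and let $B$ be the set $\{\sum_i|r_i|<1/2\}$ minus a $\sigma$-null set carrying the singular parts of the $R_i$. On $B$ we have $S_i=(e_i+r_i)\sigma$, and the vectors $e_i+r_i$ are independent. By the De Philippis--Rindler theorem, $\sigma\res B\ll\LL^k$. Since $\sigma(\Rb^k\setminus B)\le2\eta$ and $\eta$ is arbitrary, the lemma follows.
\end{proof}

We call {\it $k$-graph} a set which, in suitable orthonormal coordinates, has the form $\psi(\Rb^k)$, with $\psi(y)=(y,\psi_0(y))$ and $\psi_0\in C^1_c(\Rb^k;\Rb^{n-k})$. For $k=n$, the map $\psi$ is the identity.

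\begin{Lemma}\label{rect}
Let $1\le k\le n$ and let $E\subset\Sigma_k$ be a Borel set of $\sigma$-finite $\HH^k$ measure. Then $\mu$-almost all of $E$ is covered by countably many $k$-graphs.
\end{Lemma}

\begin{proof}
We may assume that $k<n$ and $\HH^k(E)<+\infty$. Then $E$ is the union of a set covered by countably many $k$-graphs and of a purely $k$-unrectifiable Borel set $Z$. A given $k$-plane is mapped onto $\Rb^k$ by almost every orthogonal projection $\pi:\Rb^n\to\Rb^k$. By Fubini's theorem and the Besicovitch--Federer theorem, we can thus choose $\pi$ such that $\pi T_\mu(x)=\Rb^k$ for $\mu$-a.e.\ $x\in Z$ and $\LL^k(\pi Z)=0$. Lemma \ref{ac} gives $\mu(Z)=0$.
\end{proof}

\subsection{Restriction to large compact sets}

\noindent The following statement is a version of the constancy lemma of \cite{All} for bounded functions. The divergence of a matrix is taken row by row.

\begin{Lemma}\label{constancy}
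For every $k\ge1$ and $\e_0>0$ there is $\delta>0$ with the following property. Let $Q\subset\Rb^k$ be an open cube of side $\ell$, and let $h\in C^1(Q;[0,1])$ satisfy $\nabla h=\dv R+g$ in $Q$, where $R$ and $g$ are measures with
$$|R|(Q)+\ell\,|g|(Q)\le\delta|Q|.$$
Then one of the sets $\{h=0\}$ and $\{h=1\}$ has measure less than $\e_0|Q|$.
\end{Lemma}

\begin{proof}
By scaling, $Q$ is the unit cube. Suppose that there are $h_j,R_j,g_j$ with $|R_j|(Q)+|g_j|(Q)\to0$, for which both level sets have measure at least $\e_0$. Since $\nabla h_j\to0$ in the sense of distributions, a subsequence of $\{h_j\}$ converges weakly* in $L^\infty(Q)$ to a constant $c$.

Fix $\chi\in C_c^\infty(Q;[0,1])$ with $|Q\cap\{\chi\ne1\}|<\e_0/2$. Then
$$\nabla(\chi h_j)=\dv(\chi R_j)+b_j,\qquad b_j:=h_j\nabla\chi+\chi g_j-R_j\nabla\chi,$$
and the measures $b_j$ are bounded and have a common compact support. Choose mollifiers $\varrho_j$ such that $\|(\chi h_j)*\varrho_j-\chi h_j\|_{L^1}\to0$. If $\Gamma$ is the fundamental solution of the Laplacian, then
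$$(\chi h_j)*\varrho_j=\sum_{i,l}\partial_i\partial_l\big(\Gamma*(\chi R_j)_{il}*\varrho_j\big)+\sum_i\partial_i\Gamma*(b_j)_i*\varrho_j.$$
The first sum tends to zero in measure, by the Calder\'on--Zygmund weak $(1,1)$ estimate \cite[Chapter II]{St}. The second one is relatively compact in $L^1(Q)$, because $\nabla\Gamma$ is locally integrable. Hence a subsequence of $\{\chi h_j\}$ converges in measure. Being bounded, it converges in $L^1(Q)$, and its limit is $c\chi$. This is impossible, since $h_j$ takes each of the values $0$ and $1$ on a subset of $\{\chi=1\}$ of measure at least $\e_0/2$.
\end{proof}

\begin{Theorem}\label{restriction}
Let $\psi(\Rb^k)$ be a $k$-graph, let $E\subset\Sigma_k\cap\psi(\Rb^k)$ be a Borel set, and let $\e>0$. There exist a compact set $F\subset\Rb^k$, a Borel function $\theta$ on $F$ bounded above and below by positive constants, and $C>0$, such that
$$\psi(F)\subset E,\qquad\mu(E\setminus\psi(F))<\e,\qquad\mu\res\psi(F)=\psi_\#(\theta\LL^k\res F),$$
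and the following holds. For every $u\in\Hm$ there is $v\in W^{1,p}(\Rb^k)$ with
\begin{equation}\label{ext}
v=u\circ\psi\ \text{ and }\ \nabla v=(\nabla_\mu u\circ\psi)\nabla\psi\quad\text{a.e.\ in }F,\qquad\|v\|_{W^{1,p}(\Rb^k)}\le C\|u\|_{\Hm}.
\end{equation}
\end{Theorem}

\begin{proof}
We may assume that $\mu(E)>\e$. Let $\pi$ be the projection onto the first $k$ coordinates. We first fix some constants which depend only on $k$. There are $\kappa\in(0,1)$ and $c_k,C_k\ge1$ such that, in any Whitney decomposition of the complement of a compact set $F$,
\begin{itemize}
\item $|Q^*\cap Q'^*|\ge\kappa\max\{|Q^*|,|Q'^*|\}$ whenever $Q$ and $Q'$ touch;
\item each $Q^*$ lies in a ball $B$ centered on $F$, of radius $c_k\ell(Q)$, with $|B|\le C_k|Q^*|$.
\end{itemize}
Let $\e_0:=\kappa/8$, let $\delta<1/2$ be given by Lemma \ref{constancy}, and set $\delta_0:=\delta/(3kC_k)$.

\smallskip
{\bf Step 1.} We choose $F$. By \eqref{normal}, and since $E\subset\Sigma_k$,
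\begin{equation}\label{tan}
T_\mu(x)=\nabla\psi(\pi x)\Rb^k\quad\text{for $\mu$-a.e.\ }x\in E.
\end{equation}
Lemma \ref{ac} gives $\pi_\#(\mu\res E)=\theta\LL^k$. Take a compact set $F_1\subset\pi E$ and $\Lambda\ge1$ such that $1/\Lambda\le\theta\le\Lambda$ on $F_1$ and $\mu(E\setminus\psi(F_1))<\e/2$. Define $\tau_i:=(\partial_i\psi/\theta)\circ\pi$ on $\psi(F_1)$ and $\tau_i:=0$ elsewhere. These fields are bounded and tangent, and
\begin{equation}\label{tau}
\pi_\#(\pi\tau_i\,\mu)=e_i\LL^k\res F_1.
\end{equation}
By \eqref{dense} we find $z_i\in\XX$, with $\dv(z_i\mu)=d_i\mu$, such that $\sum_i\|z_i-\tau_i\|_{L^1_\mu}<\delta_0\e/(4\Lambda)$. Set
$$\lambda:=\LL^k\res(\Rb^k\setminus F_1)+\pi_\#\Big(\sum_i|z_i-\tau_i|\,\mu\Big),\qquad\omega:=\pi_\#\Big(\sum_i(|z_i|^{p'}+|d_i|)\,\mu\Big).$$
The derivatives of $\lambda$ and $\omega$ with respect to $\LL^k$ exist and are finite a.e. Moreover $d\lambda/d\LL^k<\delta_0$ on $F_1$, except on a set of measure at most $\e/(4\Lambda)$. Hence there are a compact set $F\subset F_1$ with $|F_1\setminus F|<\e/(2\Lambda)$, and $L,r_0>0$, such that
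$$\lambda(B)\le\delta_0|B|,\qquad\omega(B)\le L|B|$$
for all balls $B$ centered on $F$ with radius at most $r_0$. Clearly $\mu(E\setminus\psi(F))<\e$.

We say that a Whitney cube $Q$ of $\Rb^k\setminus F$ is {\it small} if $c_k\ell(Q)\le r_0$ and $C_kL\,\ell(Q^*)\le\delta/3$. For such a cube,
\begin{equation}\label{small}
k\lambda(Q^*)\le\frac\delta3|Q^*|,\qquad\omega(Q^*)\le C_kL|Q^*|,\qquad\ell(Q^*)\,\omega(Q^*)\le\frac\delta3|Q^*|.
\end{equation}

{\bf Step 2.} Let $u\in C_c^\infty(\Rb^n)$ and $\tilde u:=u\circ\psi$. For a small cube $Q$, let $c_Q$ be a median of $\tilde u$ on $Q^*$ with respect to $\LL^k$, and set
$$a_Q:=\left(\frac1{|Q^*|}\int_{\pi^{-1}(Q^*)}|\nabla u|^p\,d\mu\right)^{1/p}.$$
We claim that, with $C_1:=6k(C_kL)^{1/p'}/\delta$,
\begin{equation}\label{poincare}
\big|\{y\in Q^*:\ |\tilde u(y)-c_Q|>C_1\ell(Q^*)a_Q\}\big|\le2\e_0|Q^*|.
\end{equation}
Fix $t>C_1\ell(Q^*)a_Q$. Let $\gamma:\Rb\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,+\infty)$, with $|\gamma'|\le2$. Set $h_0:=\gamma((u-c_Q)/t)$ and $h:=h_0\circ\psi$. Testing the equation $\dv(z_i\mu)=d_i\mu$ with $h_0\,(\varphi\circ\pi)$, where $\varphi\in C_c^\infty(\Rb^k)$, gives
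$$\dv\pi_\#(h_0\,\pi z_i\,\mu)=g_i:=\pi_\#\big((z_i\cdot\nabla h_0+h_0d_i)\mu\big).$$
On the other hand, \eqref{tau} shows that $\pi_\#(h_0\,\pi z_i\,\mu)=he_i\LL^k-R_i$, where
$$R_i:=he_i\LL^k\res(\Rb^k\setminus F_1)-\pi_\#\big(h_0\,\pi(z_i-\tau_i)\,\mu\big).$$
Thus $\partial_ih=\dv R_i+g_i$. By \eqref{small} and H\"older's inequality,
$$\sum_i|R_i|(Q^*)\le\frac\delta3|Q^*|,\qquad\ell(Q^*)\sum_i|g_i|(Q^*)\le\left(\frac{2k(C_kL)^{1/p'}\ell(Q^*)a_Q}t+\frac\delta3\right)|Q^*|\le\frac{2\delta}3|Q^*|.$$
Since $h$ vanishes on at least half of $Q^*$, Lemma \ref{constancy} yields $|Q^*\cap\{\tilde u\ge c_Q+t\}|<\e_0|Q^*|$. We apply the same argument to $-u$ and let $t$ decrease to $C_1\ell(Q^*)a_Q$. This proves \eqref{poincare}.

\smallskip
{\bf Step 3.} We construct $v$ when $u$ is smooth. From now on the constants $C$ are independent of $u$. If two small cubes $Q$ and $Q'$ touch, their exceptional sets in \eqref{poincare} cannot cover $Q^*\cap Q'^*$, by the choice of $\e_0$. Hence
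\begin{equation}\label{neighbor}
|c_Q-c_{Q'}|\le C\ell(Q)(a_Q+a_{Q'}).
\end{equation}
Moreover $|\tilde u|\ge|c_Q|$ on at least half of $Q^*$, while $|Q^*\setminus F_1|\le\lambda(Q^*)\le|Q^*|/4$. Therefore
\begin{equation}\label{median}
|c_Q|^p|Q^*|\le4\int_{Q^*\cap F_1}|\tilde u|^p\,dy.
\end{equation}
Let $U$ be an open neighborhood of $F$ such that $Q$ is small whenever $Q^*$ meets $U$. Define $v_0:=\tilde u$ on $F$ and $v_0:=\sum_Qc_Q\varphi_Q$ on $U\setminus F$.

The function $\tilde u$ is Lipschitz, and $|c_Q-\tilde u|\le C\Lip(\tilde u)\ell(Q)$ on $Q^*$. It follows that $v_0-\tilde u=\sum_Q(c_Q-\tilde u)\varphi_Q$ has a bounded gradient on $U\setminus F$, and is bounded there by a multiple of $\dist(\cdot,F)$. Thus $v_0$ is locally Lipschitz in $U$, and $\nabla v_0=\nabla\tilde u$ a.e.\ in $F$.

On $Q\cap U$ we have $\nabla v_0=\sum_{Q'}(c_{Q'}-c_Q)\nabla\varphi_{Q'}$, where only small cubes touching $Q$ contribute. By \eqref{neighbor} and the bounded overlap,
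$$\int_{U\setminus F}|\nabla v_0|^p\,dy\le C\sum_{Q\text{ small}}|Q^*|a_Q^p\le C\int|\nabla u|^p\,d\mu.$$
Since $\theta\ge1/\Lambda$ on $F_1$, we also have $\int_F|\nabla v_0|^p\,dy\le C\int|\nabla u|^p\,d\mu$ and, by \eqref{median}, $\int_U|v_0|^p\,dy\le C\int|u|^p\,d\mu$. Let $v:=\zeta v_0$, where $\zeta\in C_c^\infty(U)$ is fixed and equals $1$ near $F$. In view of \eqref{tan}, $v$ satisfies the two identities in \eqref{ext}, and
$$\|v\|_{W^{1,p}(\Rb^k)}\le C\big(\|u\|_{L^p_\mu}+\|\nabla u\|_{L^p_\mu}\big).$$

{\bf Step 4.} If $u\in\Hm$, then by \eqref{graph} there are $u_j\in C_c^\infty(\Rb^n)$ with $(u_j,\nabla u_j)\to(u,\nabla_\mu u)$ in $L^p_\mu$. The corresponding functions $v_j$ are bounded in $W^{1,p}(\Rb^k)$, and any weak limit point satisfies \eqref{ext}.
\end{proof}

\section{Proof of the lower bound}

\begin{Lemma}\label{lower}
Let $f$ be a tangential integrand such that $f(x,\cdot)$ is quasiconvex for $\mu$-a.e.\ $x$. Let $B$ be a Borel set such that $B\cap\Sigma_k$ has $\sigma$-finite $\HH^k$ measure for $2\le k\le n-1$. If $u_j\rightharpoonup u$ in $\Hm$, then
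\begin{equation}\label{low}
\int_Bf(x,\nabla_\mu u)\,d\mu\le\liminf_{j\to+\infty}\int_Bf(x,\nabla_\mu u_j)\,d\mu.
\end{equation}
\end{Lemma}

\begin{proof}
On $B\cap(\Sigma_0\cup\Sigma_1)$ the integrand is convex by Proposition \ref{densities}, so that \eqref{low} holds for this set. By Lemma \ref{rect}, the rest of $B$ is, up to a null set, a countable disjoint union of Borel sets $E$, each contained in some $\Sigma_k$ and in a $k$-graph. The lower limit is superadditive, $f\ge0$, and $f(x,\nabla_\mu u)$ is integrable. It is therefore enough to prove \eqref{low} for each set $\psi(F)$ given by Theorem \ref{restriction}.

Pass to a subsequence along which the lower limit is a limit, and let $v_j$ be associated with $u_j$ by \eqref{ext}, componentwise. Up to a further subsequence, $v_j\rightharpoonup v$ in $W^{1,p}(\Rb^k;\Rb^m)$. Passing to the weak limit in $L^p(F)$, we see that $\nabla v=(\nabla_\mu u\circ\psi)\nabla\psi$ a.e.\ in $F$. With $\pi$ as in the proof of Theorem \ref{restriction}, set
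$$\tilde f(y,A):=1_F(y)\,\theta(y)\,f(\psi(y),A\pi),\qquad A\in\Rb^{m\times k}.$$
This function has $p$-growth, and it is quasiconvex in $A$ for a.e.\ $y$ by Proposition \ref{compose}. Since $\pi\nabla\psi=\Id$, the matrices $\nabla v(y)\pi$ and $\nabla_\mu u(\psi(y))$ agree on the range of $\nabla\psi(y)$, which is $T_\mu(\psi(y))$. As $f$ is tangential,
$$\int_{\psi(F)}f(x,\nabla_\mu u)\,d\mu=\int\tilde f(y,\nabla v)\,dy,$$
and the same holds for $u_j$ and $v_j$. The Acerbi--Fusco theorem, applied in a ball containing $F$, concludes the proof.
\end{proof}

Under $(H_2)$ we can take $B$ of full measure. This proves the second assertion of Theorem \ref{lsc}.

\begin{Lemma}\label{lowerJ}
Assume $(H_1)$. If $J(u)<+\infty$, then $u\in\Hm$ and $J(u)\ge\int\CC W_\mu(x,\nabla_\mu u)\,d\mu$. If $(H_2)$ holds as well, then $J(u)\ge\int\QQ W_\mu(x,\nabla_\mu u)\,d\mu$.
\end{Lemma}

\begin{proof}
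Let $u_j\to u$ in $L^p_\mu$ be smooth maps with bounded energy. By $(H_1)$ they are bounded in $\Hm$, so that $u\in\Hm$ and $u_j\rightharpoonup u$ in $\Hm$. Moreover
$$W(x,\nabla u_j)\ge\QQ W_\mu(x,\nabla_\mu u_j)\ge\CC W_\mu(x,\nabla_\mu u_j).$$
We conclude by convexity in the first case, and by Lemma \ref{lower} in the second.
\end{proof}

\section{The upper bound}

\noindent In this section $\mu$ is arbitrary. We present the argument in a form which will also apply to the counterexample.

A compactly supported probability measure $\nu$ on $\Rb^{m\times n}$ is called {\it admissible} if the following holds. For every $\e>0$ and every Carath\'eodory function $g$ with $0\le g(x,\eta)\le a(x)+C|\eta|^p$, where $a\in L^1_\mu$, there is $\varphi\in C^\infty(\Rb^n;\Rb^m)$ with bounded gradient such that
$$\|\varphi\|_\infty\le\e,\qquad\int g(x,\nabla\varphi)\,d\mu\le\int\!\!\int g(x,\eta)\,d\nu(\eta)\,d\mu(x)+\e.$$
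Given a countable family $\{\nu_r\}$ of admissible measures which contains the Dirac mass at $0$, we set
$$f^\flat(x,\xi):=\inf_r\int f(x,\xi+\eta)\,d\nu_r(\eta)\le f(x,\xi).$$

\begin{Lemma}\label{glue}
Let $f$ be a tangential integrand, $u\in\Hm$ and $\e>0$. There is $\varphi\in C_c^\infty(\Rb^n;\Rb^m)$ such that $\|\varphi\|_\infty\le\e$ and
$$I_f(u+\varphi)\le\int f^\flat(x,\nabla_\mu u)\,d\mu+\e.$$
\end{Lemma}

\begin{proof}
Let $G:=\nabla_\mu u$ and $f_r(x):=\int f(x,G(x)+\eta)\,d\nu_r(\eta)$. Fix $C_0$ such that $f(x,\xi+\eta+\eta')\le C_0(1+|\xi|^p+|\eta|^p)$ whenever $|\eta'|\le1$. By dominated convergence there is $R$ such that
$$\int\min_{r\le R}f_r\,d\mu\le\int f^\flat(x,G)\,d\mu+\frac\e3.$$
Choose disjoint compact sets $A_1,\dots,A_R$ such that the minimum equals $f_r$ on $A_r$, and such that the complement $Z$ of their union satisfies
$$C_0\int_Z\Big(1+|G|^p+\sum_{r\le R}\int|\eta|^p\,d\nu_r\Big)d\mu\le\frac\e3.$$
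Let $\zeta_r\in C_c^\infty(\Rb^n;[0,1])$ have disjoint supports, with $\zeta_r=1$ near $A_r$. Define
$$g_r(x,\eta):=1_{A_r}(x)f(x,G(x)+\eta)+C_01_Z(x)|\eta|^p.$$
Since $\nu_r$ is admissible, there is $\varphi_r$ with $\|\varphi_r\|_\infty\le\e$, $\|\varphi_r\|_\infty\|\nabla\zeta_r\|_\infty\le1$ and
$$\int g_r(x,\nabla\varphi_r)\,d\mu\le\int_{A_r}f_r\,d\mu+C_0\mu(Z)\int|\eta|^p\,d\nu_r+\frac\e{3R}.$$
Set $\varphi:=\sum_r\zeta_r\varphi_r$. Then $f(x,G+\nabla\varphi)\le\sum_rg_r(x,\nabla\varphi_r)+C_01_Z(1+|G|^p)$, and it remains to integrate this inequality.
\end{proof}

\begin{Lemma}\label{upper}
{\rm (i)} If $(H_1)$ holds, then $J(u)\le\int(W_\mu)^\flat(x,\nabla_\mu u)\,d\mu$ for every $u\in\Hm$.

{\rm (ii)} If a tangential integrand $f$ satisfies $(SC)$, then $f(x,\cdot)=f^\flat(x,\cdot)$ for $\mu$-a.e.\ $x$.
\end{Lemma}

\begin{proof}
(i) By $(H_1)$, the functional $G\mapsto\int W(x,G)\,d\mu$ is continuous in $L^p_\mu$. Hence $J(u)\le\int W(x,G)\,d\mu$ whenever $(u,G)\in\GG$. By \eqref{graph} and Proposition \ref{densities}(ii), we get $J\le I_{W_\mu}$ on $\Hm$. Since $J$ is lower semicontinuous in $L^p_\mu$, the claim follows from Lemma \ref{glue}.

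(ii) For $t>0$, the integrand $f_t(x,\xi):=f(x,\xi)+t|\xi P(x)|^p$ also satisfies $(SC)$. Given $u\in\Hm$, apply Lemma \ref{glue} to $f_t$ with $\e\to0$. The resulting sequence is bounded in $\Hm$ because of the added term. Thus
$$\int f_t(x,\nabla_\mu u)\,d\mu\le\int(f_t)^\flat(x,\nabla_\mu u)\,d\mu,$$
and the two integrands agree a.e. Take $u\in C_c^\infty$ with $u(x)=\xi x$ on arbitrarily large balls, where $\xi$ is rational, and take $t=1/j$. For $\mu$-a.e.\ $x$ we obtain
$$f_{1/j}(x,\xi)\le\int f_{1/j}(x,\xi+\eta)\,d\nu_r(\eta)\quad\text{for all $j$, all $r$ and all rational $\xi$}.$$
Let $j\to+\infty$ and use the continuity in $\xi$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{relax} and \ref{lsc}]
Let $\varphi$ be smooth and $\Zb^n$-periodic, and let $\nu$ be the image of $\LL^n\res(0,1)^n$ under $\nabla\varphi$. For every $t>0$, Fubini's theorem gives
$$\int_{(0,1)^n}\int g\big(x,\nabla\varphi(y+x/t)\big)\,d\mu(x)\,dy=\int\!\!\int g(x,\eta)\,d\nu(\eta)\,d\mu(x).$$
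Considering the map $x\mapsto t\varphi(y+x/t)$, for small $t$ and a suitable $y$, we see that $\nu$ is admissible. By \eqref{Qf}, a countable family of such measures gives $f^\flat=\QQ f$. Theorem \ref{relax} now follows from Lemmas \ref{lowerJ} and \ref{upper}(i). The first assertion of Theorem \ref{lsc} follows from Lemma \ref{upper}(ii), and the second one was proved in section 5.
\end{proof}

\section{The counterexample}

\noindent Throughout this section $n\ge3$, $k:=n-1$ and $\Omega:=(0,1)^n$. A {\it balanced tuple} is a finite list $\xi_1,\dots,\xi_N$ of matrices in $\Rb^{m\times n}$ whose sum is zero. We shall construct a measure with $k$-dimensional tangent spaces for which the uniform distribution on every rational balanced tuple is admissible.

\subsection{Labels and permutations}

\noindent The first lemma tells us which plates should be joined. A plate with label $\lambda$ will carry an affine map with slope $\xi_{a(\lambda)}$ and offset proportional to $c(\lambda)$.

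\begin{Lemma}\label{labels}
Let $\xi_1,\dots,\xi_N$ be balanced and let $L\in\Nb$. There exist a finite set $\Lambda$, maps $a:\Lambda\to\{1,\dots,N\}$ and $c:\Lambda\to\Rb^m$, and permutations $\sigma_1,\dots,\sigma_k$ of $\Lambda$ with the following properties. The map $a$ takes each value equally often, $|c(\sigma_i\lambda)-c(\lambda)|\le\max_a|\xi_a|$ for all $i$ and $\lambda$, and for each $i$ the identities
\begin{equation}\label{match}
a(\sigma_i\lambda)=a(\lambda),\qquad c(\sigma_i\lambda)=c(\lambda)+\xi_{a(\lambda)}e_i
\end{equation}
hold for all $\lambda$ except for a proportion at most $2/L$.
\end{Lemma}

\begin{proof}
The subgroup $\Gamma$ of $\Rb^m$ generated by the vectors $\xi_ae_i$ is isomorphic to some $\Zb^d$. We identify $\{1,\dots,N\}$ with $\Zb/N\Zb$, and define on $\{1,\dots,N\}\times\{1,\dots,L\}\times\Gamma$
$$\tilde\sigma_i(a,l,c):=\begin{cases}(a,\,l+1,\,c+\xi_ae_i)&\text{if }l<L,\\(a+1,\,1,\,c+\xi_ae_i)&\text{if }l=L.\end{cases}$$
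In $NL$ steps each pair $(a,l)$ is visited once, and $c$ changes by $L\sum_a\xi_ae_i=0$. Thus $\tilde\sigma_i^{NL}$ is the identity.

Let $\Lambda:=\{1,\dots,N\}\times\{1,\dots,L\}\times B$, where $B$ is a cube in $\Gamma\simeq\Zb^d$. If $B$ is large, then for each $i$ the proportion of elements of $\Lambda$ whose $\tilde\sigma_i$-orbit leaves $\Lambda$ is at most $1/L$. Let $\sigma_i$ be the identity on these elements, and let $\sigma_i:=\tilde\sigma_i$ on the others. Take for $a$ and $c$ the first and third coordinates. Then \eqref{match} holds unless the orbit leaves $\Lambda$ or $l=L$.
\end{proof}

The second lemma realizes any permutation by an area preserving flow.

\begin{Lemma}\label{braid}
Let $S\in\Nb$, $0<\eta<1/4$, and
$$R_\lambda:=(\eta,1-\eta)\times\Big(\frac{\lambda-1+\eta}S,\frac{\lambda-\eta}S\Big),\qquad\lambda=1,\dots,S.$$
For every permutation $\sigma$ of $\{1,\dots,S\}$ there is $b\in C_c^\infty((0,1)\times(0,1)^2;\Rb^2)$ with $\dv_zb(t,z)=0$, such that the flow of $\dot z=b(t,z)$ from time $0$ to time $1$ maps each $R_\lambda$ onto $R_{\sigma\lambda}$.
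\end{Lemma}

\begin{proof}
Flows can be concatenated, so it suffices to exchange $\lambda$ and $\lambda+1$. Move the origin to $(1/2,\lambda/S)$, and set $\rho(z):=(|2z_1|^q+|Sz_2|^q)^{1/q}$. If $q$ is a large even integer, then $\eta<\rho<\rho_1$ on $R_\lambda\cup R_{\lambda+1}$ for some $\rho_1<1$. The set $\{\rho<1\}$ lies in the square and meets no other rectangle.

The field $\nabla^\perp(\rho^2)$ is smooth away from the origin, odd and positively $1$-homogeneous. Its orbits are the level curves of $\rho$. They all have the same period $2T$, and the flow at time $T$ is $z\mapsto-z$, which exchanges $R_\lambda$ and $R_{\lambda+1}$. To obtain $b$, multiply this field by $\gamma_1(t)\gamma_2(\rho(z))$, where $\gamma_1,\gamma_2\in C_c^\infty((0,1))$, $\int\gamma_1=T$, and $\gamma_2=1$ on $[\eta,\rho_1]$.
\end{proof}

\subsection{The construction at one scale}

\noindent If $Y-e_i\in C_c^\infty(\Omega;\Rb^n)$ and $Y\cdot e_i=1$, then every point of $\Omega$ lies on an integral curve of $Y$ which runs from the face $\{x_i=0\}$ to the face $\{x_i=1\}$ in time $1$. We call the part of such a curve inside $\Omega$ an {\it arc} of $Y$. If $\dv Y=0$, the volume of a union of arcs equals the area of the set of their entry points.

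\begin{Lemma}\label{model}
Let $\xi_1,\dots,\xi_N$ be balanced, $1\le q<+\infty$ and $\e>0$. There exist divergence free fields $Y_1,\dots,Y_k$ with $Y_i-e_i\in C_c^\infty(\Omega;\Rb^n)$ and $Y_i\cdot e_i=1$, a compact set $K\subset\Omega$, a map $\varphi\in C_c^\infty(\Omega;\Rb^m)$, and a Borel partition $E_1,\dots,E_N$ of $\Omega$ with $|E_a|=1/N$, such that
\begin{enumerate}
\item[(a)] $\|\varphi\|_\infty+\max_i\|Y_i-e_i\|_\infty<\e$;
\item[(b)] $\int_{\Omega\setminus K}|\nabla\varphi-\sum_a\xi_a1_{E_a}|^q\,dx<\e$;
\item[(c)] for each $i$, the union of the arcs of $Y_i$ which meet $K$ has volume less than $\e$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We use four parameters, chosen in this order: a small $\eta<1/4$, a large integer $L$, a small $\ell$ and a small $s$. We require $1/\eta$, $1/\ell$ and $\eta\ell/s$ to be integers. The constants $C$ depend only on $n$, $q$ and $\max_a|\xi_a|$.

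Given $\eta$, fix $\chi\in C_c^\infty(\Omega;[0,1])$ with $|\Omega\cap\{\chi\ne1\}|\le\eta$. Given $L$, take $\Lambda$, $a$, $c$, $\sigma_i$ from Lemma \ref{labels}, and identify $\Lambda$ with $\{1,\dots,S\}$. Let $b^i$ be the field of Lemma \ref{braid} for $\sigma_i$, extended $\Zb^2$-periodically in $z$. Denote by $\{t\}$ the fractional part of $t$, and define the label $\lambda(x)$ of a point $x$ by
$$\frac{\lambda(x)-1}S\le\{x_n/s\}<\frac{\lambda(x)}S.$$
The sets $E_a:=\{x\in\Omega:a(\lambda(x))=a\}$ have measure $1/N$.

\smallskip
{\bf Step 1.} We define the fields. Set $\Theta:=\{t\in(0,1):\dist(t,\ell\Zb)>\eta\ell\}$, and introduce the {\it cells} and the {\it walls}
\begin{align*}
Q_\alpha&:=\prod_{i=1}^k(\alpha_i\ell,(\alpha_i+1)\ell)\times(0,1),&&\alpha\in\{0,\dots,1/\ell-1\}^k,\\
D_{i,r}&:=\{x\in\Omega:|x_i-r\ell|\le\eta\ell\},&&1\le i\le k,\quad1\le r<1/\ell.
\end{align*}
Since $k\ge2$, we can choose for each $i\le k$ an index $i'\le k$ different from $i$. Set $z^i(x):=(x_{i'},x_n)/s$ and, in the wall $D_{i,r}$, set $t(x):=(x_i-(r-\eta)\ell)/(2\eta\ell)\in[0,1]$. Fix $\zeta\in C_c^\infty((0,1);[0,1])$ equal to $1$ on $\Theta$. In each wall $D_{i,r}$ we define
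$$Y_i(x):=e_i+\frac s{2\eta\ell}\prod_{j\notin\{i,i',n\}}\zeta(x_j)\ \Big(b^i_1\big(t(x),z^i(x)\big)e_{i'}+b^i_2\big(t(x),z^i(x)\big)e_n\Big),$$
and we let $Y_i:=e_i$ outside these walls. Then $Y_i-e_i\in C_c^\infty(\Omega;\Rb^n)$, $Y_i\cdot e_i=1$ and $\dv Y_i=0$. For small $s$ we have $\|Y_i-e_i\|_\infty\le\eta$.

An arc of $Y_i$ is called {\it good} if its entry point satisfies
$$x_j\in\Theta\ \text{ for all }j\le k\text{ with }j\ne i,\qquad z^i(x)\in\Zb^2+\bigcup_\lambda R_\lambda.$$
Along a good arc the coordinates $x_j$ with $j\notin\{i,i',n\}$ are constant. The point $z^i$ is constant outside the walls $D_{i,r}$, and it solves $dz^i/dt=b^i(t,z^i)$ inside them. It therefore stays in one open square of the lattice $\Zb^2$. As the endpoints of the components of $\Theta$ are multiples of $s$, the coordinate $x_{i'}$ stays in one component of $\Theta$. Moreover, if the arc enters a wall with $z^i\in\Zb^2+R_\lambda$, it leaves it with $z^i\in\Zb^2+R_{\sigma_i\lambda}$.

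Let $U_i$ be the union of the good arcs of $Y_i$. It is an open set of volume $(1-2\eta)^n$. Put $U:=\bigcup_iU_i$. We have two cases.
\begin{itemize}
\item A point of $U\cap D_{i,r}$ belongs to $U_i$, to no other $U_j$, and to no other wall.
\item A point of $U$ outside the walls lies in a unique cell, and $\lambda(\cdot)$ is constant near it.
\end{itemize}

{\bf Step 2.} We define a map on $U$. Write $x':=(x_1,\dots,x_k,0)$, let $y_\alpha\in\Rb^k\times\{0\}$ be the center of the base of $Q_\alpha$, and set
$$f_{\alpha,\lambda}(x):=\ell c(\lambda)+\xi_{a(\lambda)}(x'-y_\alpha).$$
At the points of $U\cap Q_\alpha$ outside the walls, let $\varphi_1(x):=f_{\alpha,\lambda(x)}(x)$.

A point $x\in U\cap D_{i,r}$ lies on a good arc of $Y_i$. This arc enters the wall from a cell $Q_\alpha$ with some label $\lambda$, and leaves it into $Q_{\alpha+e_i}$ with the label $\sigma_i\lambda$. Both $\alpha$ and $\lambda$ are locally constant functions of $x\in U\cap D_{i,r}$. We set
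$$\varphi_1(x):=\big(1-\vartheta(t(x))\big)f_{\alpha,\lambda}(x)+\vartheta(t(x))\,f_{\alpha+e_i,\sigma_i\lambda}(x),$$
where $\vartheta:[0,1]\to[0,1]$ is smooth, equals $0$ near $0$ and $1$ near $1$, and satisfies $|\vartheta'|\le2$. Near the two sides of the wall, $Y_i=e_i$ and $\vartheta$ is constant. Hence $\varphi_1$ is smooth in $U$.

If $\lambda$ satisfies \eqref{match}, then $f_{\alpha,\lambda}$ and $f_{\alpha+e_i,\sigma_i\lambda}$ are the same affine map. In any case they differ by at most $C\ell$ at the points $x$ under consideration. Let $B$ be the set of the points of $U$ which lie in a wall and whose entering label violates \eqref{match}. Since the flows preserve volume, we obtain
\begin{equation}\label{phi1}
|B|\le\frac{2k}L,\qquad|\nabla\varphi_1|\le\frac C\eta\ \text{ on }B,\qquad|\nabla\varphi_1|\le C\ \text{ on }U\setminus B.
\end{equation}

To produce the last column of $\xi_a$, take a function $\omega\in C_c^\infty(\Theta^k;[0,1])$ of $(x_1,\dots,x_k)$ with $|\Omega\cap\{\omega\ne1\}|\le3k\eta$, and set
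$$\varphi_2(x):=s\,\{x_n/s\}\,\omega(x_1,\dots,x_k)\,\xi_{a(\lambda(x))}e_n,\qquad x\in U.$$
The support of $\omega$ avoids the walls, so that $\varphi_2$ is smooth in $U$. If $s\|\nabla\omega\|_\infty\le1$, then $|\nabla\varphi_2|\le C$. Let $\varphi_0:=\varphi_1+\varphi_2$. Since $\nabla\omega=0$ wherever $\omega=1$,
\begin{equation}\label{exact}
\nabla\varphi_0(x)=\xi_{a(\lambda(x))}\quad\text{on }U\cap\{\omega=1\}.
\end{equation}
Finally $|\varphi_0|\le\ell(\max_\Lambda|c|+C)$. Taking $\ell$ small, we may thus assume that
\begin{equation}\label{phi0}
|\varphi_0|\,(1+\|\nabla\chi\|_\infty)\le\eta\quad\text{on }U.
\end{equation}

{\bf Step 3.} We define $\varphi$ and $K$. For each $i$, choose a compact set of entry points of good arcs of $Y_i$, with area at least $(1-2\eta)^n-\eta$. Let $Z_i$ be the union of the corresponding arcs. The set $\bigcup_iZ_i\cap\supp\chi$ is a compact subset of $U$. Let $V\subset\subset U$ be an open neighborhood of it, and let $\chi_1\in C_c^\infty(U;[0,1])$ be equal to $1$ on $V$. Set
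$$\varphi:=\chi\chi_1\varphi_0,\qquad K:=\supp\chi\setminus V.$$
Since $K\cap Z_i=\emptyset$, the volume in (c) is at most $(2n+1)\eta$. The quantity in (a) is at most $2\eta$.

Near a point of $\Omega\setminus K$, either $\varphi=0$ or $\varphi=\chi\varphi_0$, and the latter holds if $\chi=1$ at that point. By \eqref{exact}, the integrand in (b) vanishes at the points of $\Omega\setminus K$ where $\chi=\omega=1$. By \eqref{phi1} and \eqref{phi0}, it is at most $C$ on $\Omega\setminus(K\cup B)$ and at most $C\eta^{-q}$ on $B\setminus K$. The integral is therefore at most $C\eta+C\eta^{-q}/L$. It suffices to take $\eta$ small and then $L$ large.
\end{proof}

To iterate the construction, we must be able to start from nonconstant fields. Fix $0<\delta<1/(2n)$. A {\it frame} is a $k$-tuple $X=(X_1,\dots,X_k)$ of divergence free fields with $X_i-e_i\in C_c^\infty(\Omega;\Rb^n)$ and $\|X_i-e_i\|_\infty<\delta$. The matrix $A(x):=(X_1(x)|\cdots|X_k(x)|e_n)$ then satisfies $|A(x)-\Id|\le1/2$.

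\begin{Proposition}\label{step}
Let $X$ be a frame, let $\xi_1,\dots,\xi_N$ be balanced, $1\le q<+\infty$ and $\e>0$. There exist a frame $Y$, a compact set $K\subset\Omega$, a map $\varphi\in C_c^\infty(\Omega;\Rb^m)$ and a Borel partition $E_1,\dots,E_N$ of $\Omega$ such that
\begin{enumerate}
\item[(a)] $\|\varphi\|_\infty+\max_i\|Y_i-X_i\|_\infty<\e$;
\item[(b)] $\|\nabla\varphi-\sum_a\xi_a1_{E_a}\|_{L^q(\Omega\setminus K)}<\e$;
\item[(c)] $|\int_{E_a}g\,dx-\frac1N\int_\Omega g\,dx|\le\e$ for all $a$ and all $1$-Lipschitz functions $g$ with $|g|\le1$;
\item[(d)] for each $i$, the points of $\Rb^n$ whose trajectory under $Y_i$ meets $K$ during the time interval $[0,1]$ form a set of measure less than $\e$.
\end{enumerate}
\end{Proposition}

\begin{proof}
{\bf Step 1.} We make the fields constant on most of $\Omega$. Let $\eta,\rho>0$. Cover $\Omega$, up to measure $\eta$, by finitely many disjoint closed balls contained in $\Omega$ with radii at most $\rho$. Consider one of them, of radius $r$, and place the origin at its center. The field $Z:=X_i-X_i(0)$ is divergence free, and the skew-symmetric matrix
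$$M_{jl}(x):=\int_0^1t^{n-2}\big(Z_j(tx)x_l-Z_l(tx)x_j\big)\,dt$$
satisfies
$$\sum_l\partial_lM_{jl}(x)=\int_0^1\frac d{dt}\big(t^{n-1}Z_j(tx)\big)\,dt=Z_j(x),\qquad|M|\le C\Lip(X_i)\,r^2\ \text{ in the ball}.$$
Let $\chi$ be a cut-off function supported in the ball, equal to $1$ on the concentric ball of radius $(1-\eta)r$, with $|\nabla\chi|\le2/(\eta r)$. Replace $X_i$ by $X_i-\dv(\chi M)$. The new field is divergence free, it equals $X_i(0)$ in the smaller ball, and it differs from $X_i$ by at most $C\Lip(X_i)\rho/\eta$.

Doing this in every ball, with $\rho$ small, we obtain fields $X_i'$ with $\|X_i'-X_i\|_\infty<\eta$. We then fill most of the smaller balls with finitely many disjoint open parallelepipeds
$$\Pi=x_\Pi+h_\Pi A_\Pi\Omega,\qquad0<h_\Pi\le1,\quad\diam\Pi\le\eta,$$
where $A_\Pi$ is the value of $A$ at the center of the ball. Thus $X_i'=A_\Pi e_i$ on $\Pi$, and we can arrange that $|\Omega\setminus\bigcup\Pi|\le(n+2)\eta$.

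\smallskip
{\bf Step 2.} Let $\e'>0$. For each $\Pi$, apply Lemma \ref{model} to the balanced tuple $\xi_1A_\Pi,\dots,\xi_NA_\Pi$, with tolerance $\e'$. Call the resulting objects $Y_i^\Pi$, $K^\Pi$, $\varphi^\Pi$ and $E_a^\Pi$. At the point $x=x_\Pi+h_\Pi A_\Pi\hat x$ of $\Pi$ we set
$$Y_i(x):=A_\Pi Y_i^\Pi(\hat x),\qquad\varphi(x):=h_\Pi\varphi^\Pi(\hat x).$$
Outside the parallelepipeds we let $Y_i:=X_i'$ and $\varphi:=0$. Let $K$ and $E_a$ be the unions of the images of the sets $K^\Pi$ and $E_a^\Pi$, and add $\Omega\setminus\bigcup\Pi$ to $E_1$. If $\eta$ and $\e'$ are small, then $Y$ is a frame and (a) and (b) hold. Property (c) holds for small $\eta$ because $|E_a\cap\Pi|=|\Pi|/N$ and $\diam\Pi\le\eta$.

To prove (d), let $B_i^\Pi\subset\Pi$ be the image of the union of the arcs of $Y_i^\Pi$ which meet $K^\Pi$. Then $|B_i^\Pi|\le\e'|\Pi|$. A trajectory of $Y_i$ which meets $K\cap\Pi$ during $[0,1]$ spends a time at least $h_\Pi$ in $B_i^\Pi$ during $[-1,2]$. The flow preserves volume, so by Fubini's theorem the set in (d) has measure at most
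$$\sum_\Pi\frac{3|B_i^\Pi|}{h_\Pi}\le3\e'\sum_\Pi\frac{|\Pi|}{h_\Pi}.$$
Since $\e'$ is chosen after the parallelepipeds, this can be made less than $\e$.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{counter}]
{\bf Step 1.} We define the measure. Let $(\xi_1^j,\dots,\xi_{N_j}^j)_{j\ge1}$ be a sequence in which every balanced tuple of rational matrices, for every $m$, appears infinitely often. Start from $X^0:=(e_1,\dots,e_k)$. Apply Proposition \ref{step} to $X^{j-1}$ and to the $j$-th tuple, with $q=j$ and a tolerance $\e_j\le2^{-j}\delta/n$ to be specified. This gives $X^j$, $K_j$, $\varphi_j$ and $E_a^j$.

Let $\Phi^j_{i,t}$ be the flow of $X_i^j$. By (d) and the compactness of $K_j$, there is $\rho_j>0$ such that the set
$$D_j:=\{x:\ \dist(\Phi^j_{i,t}(x),K_j)\le\rho_j\text{ for some }i\le k\text{ and some }t\in[0,1]\}$$
has measure less than $k\e_j$. Gronwall's lemma gives $|\Phi^j_{i,t}-\Phi^{j-1}_{i,t}|\le\e_j\exp(\Lip(X_i^{j-1}))$ for $t\in[0,1]$. We choose $\e_j$ so small that this bound is at most $2^{-j}\min\{1,\rho_1,\dots,\rho_{j-1}\}$.

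Then $X_i^j\to X_i$ uniformly, where $X_i$ is continuous and $\|X_i-e_i\|_\infty\le\delta$. Likewise $\Phi^j_{i,t}(x)\to\Phi_{i,t}(x)$ uniformly on $[0,1]\times\Rb^n$. Passing to the limit, we get
\begin{equation}\label{flow}
\Phi_{i,t}(x)=x+\int_0^tX_i(\Phi_{i,s}(x))\,ds,\qquad(\Phi_{i,t})_\#\LL^n=\LL^n.
\end{equation}
Moreover $|\Phi_{i,t}-\Phi^j_{i,t}|\le\rho_j/2$, so that
\begin{equation}\label{avoid}
\Phi_{i,t}(x)\notin K_j\quad\text{for all }x\notin D_j,\ i\le k,\ t\in[0,1].
\end{equation}
Note that $K_j\subset D_j$ and $\sum_j|D_j|\le\delta$. By the Borel--Cantelli lemma, almost every point belongs to only finitely many $D_j$.

Choose numbers $\kappa_j$ with
$$0\le\kappa_j\le\Big(j\big(1+\|\nabla\varphi_j\|_\infty+\max_a|\xi_a^j|\big)\Big)^{-j},$$
and define
$$w(x):=\inf\big(\{1\}\cup\{\kappa_j:x\in K_j\}\big)\ \text{ for }x\in\Omega,\qquad w:=0\ \text{ outside }\Omega.$$
Then $w=1$ on $\Omega\setminus\bigcup_jK_j$. If all the $\kappa_j$ are positive, then $w>0$ a.e.\ in $\Omega$. If they all vanish, then $w$ is a characteristic function. Let $\mu:=w\LL^n$, and fix $p\in(1,+\infty)$.

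\smallskip
{\bf Step 2.} We prove (ii) and (iii). Let $G_j:=\sum_a\xi_a^j1_{E_a^j}$. By property (b) and the choice of $\kappa_j$,
$$\|\nabla\varphi_j-G_j\|_{L^j_\mu}\le\e_j+1/j.$$
Since $\mu(\Rb^n)\le1$, it follows that $\nabla\varphi_j-G_j\to0$ in $L^p_\mu$.

Fix a rational balanced tuple $\xi_1,\dots,\xi_N$, and let $j\to+\infty$ along the indices at which it appears. Then $\varphi_j\to0$ uniformly, $\{G_j\}$ is uniformly bounded, and by (c) the functions $1_{E_a^j}$ converge weakly* in $L^\infty(\Omega)$ to $1/N$. Let $g$ be as in the definition of admissibility. The difference $g(x,\nabla\varphi_j)-g(x,G_j)$ is equi-integrable and tends to zero in $\mu$-measure. Hence
$$\lim_j\int g(x,\nabla\varphi_j)\,d\mu=\lim_j\sum_a\int_{E_a^j}g(x,\xi_a)\,w\,dx=\frac1N\sum_a\int g(x,\xi_a)\,d\mu.$$
Thus the uniform distribution on the tuple is admissible. For the countable family of these distributions, \eqref{Cf} gives $f^\flat=\CC f$. Assertion (ii) now follows from Lemmas \ref{lowerJ} and \ref{upper}(i). Assertion (iii) follows from Lemma \ref{upper}(ii) and from the weak lower semicontinuity of convex integrals.

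\smallskip
{\bf Step 3.} We show that $X_i(x)\in T_\mu(x)$ for $\mu$-a.e.\ $x$. Write $\Phi_t:=\Phi_{i,t}$ and, for $l\in\Nb$, set
$$S_l:=\{w\ge1/l\},\qquad A_l:=\{x:\ \Phi_t(x)\in S_l\text{ for all }t\in[0,1/l]\}.$$
The complement of $S_l$ is $\sigma$-compact. So is the complement of $A_l$, which is therefore a Borel set.

Let $x\in\Omega$ belong to only finitely many $D_j$. By \eqref{avoid}, its trajectory meets only finitely many of the compact sets $K_j$. For small $t$, the point $\Phi_t(x)$ thus lies in $\Omega$ and in no $K_j$ other than those containing $x$. Hence $w(\Phi_t(x))\ge w(x)$ for small $t$. This shows that the sets $A_l$ cover $\mu$-almost all of $\Rb^n$.

Now let $G\in\NN$, and take $u_j\in C_c^\infty(\Rb^n)$ with $u_j\to0$ and $\nabla u_j\to G$ in $L^p_\mu$. These convergences also hold in $L^1(S_l)$ for the Lebesgue measure. For $x\in A_l$ and $0<t\le1/l$, \eqref{flow} gives
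$$u_j(\Phi_t(x))-u_j(x)=\int_0^t(\nabla u_j\cdot X_i)(\Phi_s(x))\,ds.$$
The maps $\Phi_s$ preserve Lebesgue measure and send $A_l$ into $S_l$, so we can pass to the limit in $L^1(A_l)$. With $h:=1_{S_l}G\cdot X_i\in L^1(\Rb^n)$, we get
$$\frac1t\int_0^th\circ\Phi_s\,ds=0\quad\text{a.e.\ in }A_l.$$
By \eqref{flow} and the density of $C_c(\Rb^n)$ in $L^1(\Rb^n)$, we have $h\circ\Phi_s\to h$ in $L^1(\Rb^n)$ as $s\to0$. Therefore $h=0$ a.e.\ in $A_l$. It follows that $G\cdot X_i=0$ $\mu$-a.e., and the choice $G=(\Id-P)X_i$ proves the claim.

\smallskip
{\bf Step 4.} Since $X_1,\dots,X_k$ are independent at every point, it remains to show that $\mu(\Sigma_n)=0$. Take $m=2$ and, with $g_0$ as in \eqref{zhang}, let
$$f(x,\xi):=1_{\Sigma_n}(x)\,g_0(\xi e_1|\xi e_2).$$
This integrand is tangential, and it is quasiconvex by Proposition \ref{compose}. Lemma \ref{lower}, applied with $B=\Sigma_n$, shows that it satisfies $(SC)$. By (iii), $f(x,\cdot)$ is convex for $\mu$-a.e.\ $x$. As $g_0$ is not convex, $\mu(\Sigma_n)=0$. This proves (i).
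\end{proof}

\begin{proof}[Proof of Corollary \ref{class}]
If $k\in\{0,1,n\}$ or $n\le2$, then $(H_2)$ holds and Theorems \ref{relax} and \ref{lsc} apply.

Suppose next that $k=n-1\ge2$, and let $\mu$ be the measure of Theorem \ref{counter}. The integrand
$$f(x,\xi):=g_0\big(\xi X_1(x)\,\big|\,\xi X_2(x)\big)$$
is tangential and quasiconvex, and it is not convex. By Theorem \ref{counter}(iii), it violates $(SC)$.

Formula \eqref{formula} fails even for a quasiconvex density which does not depend on $x$. Let $W(\xi):=g_0(\xi e_1|\xi e_2)+t|\xi|^p$ with $t>0$. Since $g_0$ is $1$-Lipschitz,
$$W(\xi)\ge f(x,\xi)-c,\qquad c:=\sup_{r\ge0}\,(2\delta r-tr^p).$$
The right-hand side is quasiconvex and depends only on $\xi P(x)$, whence $\QQ W_\mu(x,0)\ge g_0(0)-c$. On the other hand, using the matrices $\pm(A_0|0)$ we get $\CC W_\mu(x,0)\le t|A_0|^p$. Choose first $t$ and then $\delta$ so small that $t|A_0|^p+c<g_0(0)$. By Theorem \ref{counter}(ii),
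$$J(0)\le t|A_0|^p\,\mu(\Rb^n)<\int\QQ W_\mu(x,0)\,d\mu.$$

Finally, if $2\le k<n-1$, we construct $\mu$ in $\Rb^{k+1}$ and regard it as a measure on $\Rb^{k+1}\times\{0\}\subset\Rb^n$. Test functions can be restricted to $\Rb^{k+1}$, or extended so as to be independent of the additional variables near $\Rb^{k+1}\times\{0\}$. Together with \eqref{normal}, this shows that $T_\mu$, $\Hm$ and $I_f$ are unchanged. The upper bound for $J(0)$ and the lower bound for $\QQ W_\mu(x,0)$ also remain valid, and the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABP} E. Acerbi, G. Buttazzo, D. Percivale, A variational definition of the strain energy for an elastic string, {\it J. Elasticity} {\bf 25} (1991), 137--148.

\bibitem{AF} E. Acerbi, N. Fusco, Semicontinuity problems in the calculus of variations, {\it Arch. Rational Mech. Anal.} {\bf 86} (1984), 125--145.

\bibitem{ABM} G. Alberti, D. Bate, A. Marchese, On the closability of differential operators, {\it J. Funct. Anal.} {\bf 289} (2025), 111029.

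\bibitem{All} W. K. Allard, An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled, {\it Proc. Sympos. Pure Math.} {\bf 44} (1986), 1--28.

\bibitem{AK} D. V. Anosov, A. B. Katok, New examples in smooth ergodic theory. Ergodic diffeomorphisms, {\it Trans. Moscow Math. Soc.} {\bf 23} (1970), 1--35.

\bibitem{AHM1} O. Anza Hafsa, J.-P. Mandallena, On the relaxation of variational integrals in metric Sobolev spaces, {\it Adv. Calc. Var.} {\bf 8} (2015), 69--91.

\bibitem{AHM2} O. Anza Hafsa, J.-P. Mandallena, $\Gamma$-convergence of nonconvex integrals in Cheeger--Sobolev spaces and homogenization, {\it Adv. Calc. Var.} {\bf 10} (2017), 381--405.

\bibitem{Ba} D. Bate, Purely unrectifiable metric spaces and perturbations of Lipschitz functions, {\it Acta Math.} {\bf 224} (2020), 1--65.

\bibitem{BW} D. Bate, J. Weigt, Alberti representations and rectifiability of metric spaces, arXiv:2501.02948.

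\bibitem{BBS} G. Bouchitt\'e, G. Buttazzo, P. Seppecher, Energies with respect to a measure and applications to low dimensional structures, {\it Calc. Var. Partial Differential Equations} {\bf 5} (1997), 37--54.

\bibitem{BI} D. Burago, S. Ivanov, Gaussian images of surfaces and ellipticity of surface area functionals, {\it Geom. Funct. Anal.} {\bf 14} (2004), 469--490.

\bibitem{D} B. Dacorogna, {\it Direct methods in the calculus of variations}, second edition, Springer, 2008.

\bibitem{DR} G. De Philippis, F. Rindler, On the structure of $\mathcal A$-free measures and applications, {\it Ann. of Math.} {\bf 184} (2016), 1017--1039.

\bibitem{F} I. Fragal\`a, Lower semicontinuity of multiple $\mu$-quasiconvex integrals, {\it ESAIM Control Optim. Calc. Var.} {\bf 9} (2003), 105--124.

\bibitem{LR} H. Le Dret, A. Raoult, The nonlinear membrane model as variational limit of nonlinear three-dimensional elasticity, {\it J. Math. Pures Appl.} {\bf 74} (1995), 549--578.

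\bibitem{LPR} D. Lu\v ci\'c, E. Pasqualetto, T. Rajala, Characterisation of upper gradients on the weighted Euclidean space and applications, {\it Ann. Mat. Pura Appl.} {\bf 200} (2021), 2473--2513.

\bibitem{M1} J.-P. Mandallena, On the relaxation of nonconvex superficial integral functionals, {\it J. Math. Pures Appl.} {\bf 79} (2000), 1011--1028.

\bibitem{M2} J.-P. Mandallena, Quasiconvexification of geometric integrals, {\it Ann. Mat. Pura Appl.} {\bf 184} (2005), 473--493.

\bibitem{Mat} P. Mattila, {\it Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{St} E. M. Stein, {\it Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem{Z} K. Zhang, A construction of quasiconvex functions with linear growth at infinity, {\it Ann. Scuola Norm. Sup. Pisa Cl. Sci.} {\bf 19} (1992), 313--326.

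\end{thebibliography}

\end{document}
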